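\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={[},close={]}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ird}[1]{\int_{\R^d}{#1}\,dx}
\newcommand{\irdmu}[1]{\int_{\R^d}{#1}\,d\mu}
\newcommand{\mean}[2]{\langle{#1}\rangle_{#2}}

\title{Stability in logarithmic Sobolev and Gagliardo-Nirenberg
inequalities by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary and self-contained proof of the improved
Gagliardo-Nirenberg inequalities of Dolbeault and Toscani, and of their
logarithmic counterpart. No sharp inequality is taken for granted. If the
density and the pressure are regarded as two unrelated functions, the
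inequality passes to marginals, and an induction on the dimension reduces it
to H\"older's inequality and one integration by parts on the real line. The
same computation covers the fast diffusion and the porous medium ranges.
\end{abstract}

\section{Introduction}

\emph{Improved entropy -- entropy production inequalities} bound the deficit
in a sharp functional inequality from below by a convex function of a
relative entropy. \cite{DT} obtained such bounds, with explicit constants,
for two families of Gagliardo-Nirenberg inequalities (their Theorems~6
and~7) and for the logarithmic Sobolev inequality (their Proposition~1, which
builds on \cite{BL06}). They start from the sharp inequalities in scale
invariant form, which they quote, and the rest of their argument is algebra.
This algebra is reversible, so the whole difficulty lies in the quoted
results. Our purpose is to give a short proof of the improved inequalities
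which includes this part.

The \emph{sharp Gagliardo-Nirenberg inequalities} are due to \cite{DD}, whose
proof combines the existence of a minimizer, radial symmetry and uniqueness
theorems for a nonlinear ODE. Nonlinear diffusions provide another route, at
the price of regularity and decay estimates: see \cite{CT,ST}. The simplest
proof known to us is the one of \cite{CNV}, by mass transportation. It rests
on Brenier's theorem, on the validity almost everywhere of the Monge-Amp\`ere
equation, and on an integration by parts in which the Alexandrov Laplacian is
compared with the distributional one. We also refer to \cite{BL08,BCFGG} for
an approach by Brunn-Minkowski type inequalities. Brenier's map can be
replaced by the triangular map of \cite{Kn}, as in the proof of the
isoperimetric inequality by \cite{Gr}, but one still has to construct a map
of $\R^d$ and to work with its Jacobian.

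For the \emph{logarithmic Sobolev inequality} none of this is needed, because
the inequality tensorizes: see \cite{Gross,Ca}. We show that the
Gagliardo-Nirenberg inequalities can be tensorized too, although their
optimal functions are not products. The proof uses no map of $\R^d$, no
symmetrization, no flow, no compactness and no regularization of the
functions.

\medskip
The idea is the following. For a density $v$, the inequalities involve the
\emph{generalized Fisher information} $\int|\nabla v^p|^2/v$. Integrating out
one variable $y$ leads to $\int|\nabla H|^2/G$, with $G=\int v\,dy$ and
$H=\int v^p\,dy$. As $H$ is not a power of $G$, an induction cannot go on. We
therefore give up the relation between the two functions from the start, and
prove an inequality for an arbitrary \emph{density} $g$ and an arbitrary
\emph{pressure} $P$. This class is stable under slices and marginals. So are
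the Barenblatt profiles $(c\mp|x|^2)_+^N$, with a shift of $N$ by $1/2$ in
the marginal, and this is why no constant is lost.

Several ingredients are borrowed. The change of variables on the line is the
one-dimensional case of the method of \cite{CNV}, also used by \cite{LYZ}.
Applied on successive slices, it plays the role of Knothe's map. An induction
in which an exponent changes with the dimension is classical for the
inequalities of \cite{Bo,BrL}. Our inequality for pairs could also be
extracted from the transport proof. What we have not found in the literature
is its use as an induction hypothesis.

The induction is carried out in Section~\ref{Sec:Pairs}. We deduce the
improved logarithmic Sobolev inequality in Section~\ref{Sec:LS} and the main
result, Theorem~\ref{Thm:Main}, in Section~\ref{Sec:GN}. The role of the
second moment is explained in Section~\ref{Sec:Moment}.

\section{An inequality for a density and a pressure}\label{Sec:Pairs}

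Let $g$ be a probability density on $\R^d$ and let $\|\cdot\|_g$ be the norm
of $\mathrm L^2(g\,dx)$. For a function $X>0$ and a real number $a\neq0$, we
set
\[
\mean X{a,g}:=\left(\ird{X^{1/a}\,g}\right)^a\in[0,\infty]\,.
\]
For either sign of $a$, this mean is nondecreasing and homogeneous of degree
one in $X$. Assume that $a_1,\dots,a_m>0$, that $a_0$ and $a=a_0+\dots+a_m$
are both positive or both negative, and that $\mean{X_i}{a_i,g}<\infty$ for
$i\ge1$. Then
\begin{equation}\label{Holder}
\mean{X_0\,X_1\cdots X_m}{a,g}\le\prod_{i=0}^m\mean{X_i}{a_i,g}\,.
\end{equation}
If $a_0>0$, this is H\"older's inequality. If $a<0$, it is H\"older's
inequality for $X_0^{-1}=(X_0\cdots X_m)^{-1}\,X_1\cdots X_m$ with the
positive indices $-a,a_1,\dots,a_m$. Equality holds if, for some integrable
function $Y>0$, each $X_i$ is a constant multiple of $Y^{a_i}$.

We call $(g,P)$ a \emph{pair} on $\R^d$ if $g$ is a probability density, $P$
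is positive on $\{g>0\}$, and
\[
P\,g\in\mathrm W^{1,1}(\R^d)\,,\qquad\nabla(P\,g)=\xi\,g\quad\mbox{with}\quad
\xi=(\xi_1,\dots,\xi_d)\in\mathrm L^2(g\,dx)\,.
\]
An exponent $N$ is \emph{admissible} in dimension $d$ if
\[
N>0\quad\mbox{or}\quad N<-\max\{d,1+d/2\}\,.
\]
In that case $N$, $N+d-1/2$ and $N+d$ have the same sign
$\varepsilon=\pm1$, and $N+1/2$ is admissible in dimension $d-1$ if $d\ge2$.
The \emph{Barenblatt pairs} with exponent $N$ are given, for $\alpha$, $c>0$,
by
\[
P=\alpha\,(c-\varepsilon\,|x|^2)_+\,,\qquad g=\frac{P^N}{\ird{P^N}}\,,\qquad
\xi=-\,2\,\alpha\,|N+1|\,x\,.
\]
The relevant integrals are finite because $N$ is admissible. On the real
line, let $b(y):=Z_N^{-1}\,(1-\varepsilon\,y^2)_+^N$, where $Z_N$ is such
that $\int_\R b\,dy=1$, and define
\[
c_N:=\mean b{N,b}\,\|y\|_b\,,\qquad
\mathsf C_{d,N}:=\prod_{j=0}^{d-1}c_{N+j/2}\,.
\]

\begin{prop}\label{Prop:Pairs}
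Let $N$ be admissible in dimension $d\ge1$. Any pair on $\R^d$ satisfies
\begin{equation}\label{Pairs}
\mean{P^d\,g}{N+d,g}\le\mathsf C_{d,N}\,\prod_{i=1}^d\|\xi_i\|_g\,,
\end{equation}
with equality for the Barenblatt pairs with exponent $N$.
\end{prop}

\subsection{A first step: the real line}

\begin{lem}\label{Lem:Line}
Let $N$ be admissible in dimension $d\ge1$. Any pair on $\R$ satisfies
\[
\mean{P^d\,g}{N+d,g}\le c_N\left(\int_\R P\,g\,dx\right)^{d-1}\|\xi\|_g\,,
\]
with equality for the Barenblatt pairs on $\R$ with exponent $N$.
\end{lem}

\begin{proof}
Let $U(x):=\int_{-\infty}^xg$, and let $\tau:(0,1)\to\R$ be the inverse of
the distribution function of $b$, so that $\tau'=1/b(\tau)$ and
$\tau(1/2)=0$. Under $g\,dx$, $U$ is uniformly distributed on $(0,1)$, hence
$T:=\tau(U)$ has density $b$. For $0<\delta<1/2$, the function
$T_\delta:=\tau(\min\{\max\{U,\delta\},1-\delta\})$ is bounded and absolutely
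continuous, and $|T_\delta|\le|T|$. Its derivative is $g/b(T)$ on
$\{\delta<U<1-\delta\}$ and $0$ elsewhere, almost everywhere. Since
$P\,g\in\mathrm W^{1,1}(\R)$ vanishes at infinity,
\[
\int_\R P\,g\,T_\delta'\,dx=-\int_\R\xi\,T_\delta\,g\,dx
\le\|\xi\|_g\,\|T\|_g=\|\xi\|_g\,\|y\|_b\,.
\]
As $\delta\to0$, monotone convergence gives
\begin{equation}\label{IPP}
\mean{P\,g/b(T)}{1,g}\le\|\xi\|_g\,\|y\|_b\,.
\end{equation}
Now we apply~\eqref{Holder} to
\[
P^d\,g=b(T)\cdot\frac{P\,g}{b(T)}\cdot P^{d-1}
\]
with the indices $N$, $1$ and $d-1$, the last factor being absent if $d=1$.
The first mean is $\mean b{N,b}$, the second one is bounded by~\eqref{IPP},
and the third one is $(\int_\R P\,g\,dx)^{d-1}$. This proves the inequality.

For a Barenblatt pair, $T=x/\sqrt c$ and $\xi$ is a negative multiple of $T$,
so that~\eqref{IPP} is an equality. The three factors are multiples of $P^N$,
$P$ and $P^{d-1}$, so that~\eqref{Holder} is an equality as well.
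\end{proof}

\subsection{A second step: slices and marginals}

\begin{proof}[Proof of Proposition~\ref{Prop:Pairs}]
The case $d=1$ is Lemma~\ref{Lem:Line}. If $d\ge2$, we write
$x=(x',y)\in\R^{d-1}\times\R$ and set $G(x'):=\int_\R g(x',y)\,dy$. Where
$G>0$, let
\[
k:=\frac{g(x',\cdot)}{G(x')}\,,\quad\overline P:=\int_\R P\,k\,dy\,,\quad
\overline\xi_i:=\int_\R\xi_i\,k\,dy\,,\quad\sigma:=\|\xi_d(x',\cdot)\|_k\,.
\]
By Fubini's theorem, the slice $(k,P(x',\cdot))$ is a pair on $\R$ for almost
every such $x'$, with $\partial_y(P\,k)=\xi_d\,k$. In particular $\sigma>0$,
as $P\,k$ is not constant. The marginal $(G,\overline P)$ is a pair on
$\R^{d-1}$, with $\partial_i(\overline P\,G)=\overline\xi_i\,G$. Moreover,
\begin{equation}\label{CS}
\mean\sigma{1/2,G}=\|\xi_d\|_g\qquad\mbox{and}\qquad
\|\overline\xi_i\|_G\le\|\xi_i\|_g\quad\forall\,i<d\,,
\end{equation}
by the Cauchy-Schwarz inequality on each slice.

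Since $g=G\,k$, Lemma~\ref{Lem:Line} shows that
$\mean{P^d\,g}{N+d,k}\le c_N\,\overline P^{\,d-1}\,G\,\sigma$. We raise this
inequality to the power $1/(N+d)$, integrate it against $G\,dx'$, and raise
the result to the power $N+d$. If $N+d<0$, its direction is reversed twice.
Using~\eqref{Holder}, and then the induction hypothesis with the exponent
$N+1/2$, we obtain
\begin{align*}
\mean{P^d\,g}{N+d,g}
&\le c_N\,\mean{\overline P^{\,d-1}\,G\,\sigma}{N+d,G}\\
&\le c_N\,\mean{\overline P^{\,d-1}\,G}{N+d-1/2,G}\;\mean\sigma{1/2,G}\\
&\le c_N\,\mathsf C_{d-1,N+1/2}\;\mean\sigma{1/2,G}\,
\prod_{i<d}\|\overline\xi_i\|_G\,.
\end{align*}
With~\eqref{CS}, this is~\eqref{Pairs}.

For a Barenblatt pair, the slices are Barenblatt pairs with exponent $N$, in
which $c$ is replaced by $R:=(c-\varepsilon\,|x'|^2)_+$. The substitution
$y=\sqrt R\,t$ shows that $G$, $\overline P$ and $\sigma$ are multiples of
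$R^{N+1/2}$, $R$ and $R^{1/2}$. Hence the first line is an equality by
Lemma~\ref{Lem:Line}, the second one by the equality case
of~\eqref{Holder} with $Y=R$, and the third one by induction. Finally
$\overline\xi_i=\xi_i$ for $i<d$, so that nothing is lost in~\eqref{CS}.
\end{proof}

By the inequality of arithmetic and geometric means, it follows that
\begin{equation}\label{Iso}
\mean{P^d\,g}{N+d,g}\le\mathsf C_{d,N}
\left(\frac1d\ird{|\xi|^2\,g}\right)^{d/2},
\end{equation}
again with equality for the Barenblatt pairs, which are radial.

\section{The improved logarithmic Sobolev inequality}\label{Sec:LS}

Let $d\mu=\mu\,dx$ with $\mu(x)=(2\pi)^{-d/2}\,e^{-|x|^2/2}$. A constant
pressure gives \cite[Proposition~1]{DT}.

\begin{prop}\label{Prop:LS}
Let $u\in\mathrm H^1(\R^d,d\mu)$ be such that $\irdmu{u^2}=1$ and
$\irdmu{|x|^2\,u^2}=d$. With $\mathcal E:=\irdmu{u^2\,\log u^2}$, we have
\[
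\irdmu{|\nabla u|^2}-\frac{\mathcal E}2\ge
\frac d4\left[e^{2\,\mathcal E/d}-1-\frac{2\,\mathcal E}d\right].
\]
\end{prop}

\begin{proof}
Let $w:=u\,\sqrt\mu\in\mathrm H^1(\R^d)$. We apply~\eqref{Iso} with $g=w^2$,
$P=1$, $\xi=2\,\nabla w/w$ and $N>0$. By Jensen's inequality,
\[
\exp\left(\ird{g\,\log g}\right)\le\mean g{N+d,g}\le
\mathsf C_{d,N}\left(\frac4d\ird{|\nabla w|^2}\right)^{d/2}.
\]
An integration by parts gives $\|y\|_b^2=1/(2N+3)$, and dominated convergence
gives $\sqrt N\,Z_N\to\sqrt\pi$ as $N\to+\infty$. Therefore
\[
c_N=\frac1{Z_N\,\sqrt{2N+3}}\left(1-\frac1{2N+3}\right)^N\to
\frac1{\sqrt{2\pi e}}\,,
\]
and $\mathsf C_{d,N}\to(2\pi e)^{-d/2}$. The two constraints on $u$ imply
that
\[
\ird{g\,\log g}=\mathcal E-\frac d2\,\log(2\pi e)\,,\qquad
\irdmu{|\nabla u|^2}=\ird{\left|\nabla w+\tfrac x2\,w\right|^2}
=\ird{|\nabla w|^2}-\frac d4\,.
\]
In the limit we find $e^{2\,\mathcal E/d}\le1+\frac4d\irdmu{|\nabla u|^2}$,
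which is the claim.
\end{proof}

\section{The improved Gagliardo-Nirenberg inequalities}\label{Sec:GN}

\subsection{The cases $q>1$ and $q<1$ together}

Let $d\ge1$, and assume either that $0<q<1$, or that $q>1$ and
$(d-2)\,q<d$. We set
\[
N:=\frac{2\,q}{1-q}\,,\qquad\gamma:=\frac{2\,(N+d)}d\,.
\]
If $q<1$, then $N>0$ and $\gamma>2$. If $q>1$, then $N<-\max\{2,d\}$ and
$\gamma<0$. In both cases $N$ is admissible. Let
\[
M[w]:=\ird{|w|^{2q}}\,,\quad E[w]:=\ird{|w|^{q+1}}\,,\quad
A[w]:=\frac{|q^2-1|}4\ird{|\nabla w|^2}\,.
\]
For a given mass $M>0$, there is a unique $c>0$ such that
\[
w_*(x):=(c-\varepsilon\,|x|^2)_+^{1/(1-q)}
\]
satisfies $M[w_*]=M$, because $M[w_*]$ is proportional to $c^{N+d/2}$. We
write $E_*=E[w_*]$ and $A_*=A[w_*]$. An integration by parts shows that
\begin{equation}\label{Virial}
A_*=|N+1|\ird{|x|^2\,w_*^{2q}}=-\,\frac12\ird{x\cdot\nabla w_*^{q+1}}
=\frac d2\,E_*\,,
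\end{equation}
that is, $\gamma\,A_*=(N+d)\,E_*$. For functions of mass $M$, the
\emph{deficit functional} and the remainder are
\[
\mathsf J[w]:=A[w]-A_*-(N+d)\,(E[w]-E_*)\,,\qquad
\varphi(s):=A_*\left[\Big(1+\frac s{\gamma\,A_*}\Big)^\gamma-1\right]-s\,.
\]
On the interval where $1+s/(\gamma\,A_*)>0$, the function $\varphi$ is
strictly convex, and $\varphi(0)=\varphi'(0)=0$.

\begin{thm}\label{Thm:Main}
With these notations, any $w\in\mathrm L^{q+1}(\R^d)$ such that
$\nabla w\in\mathrm L^2(\R^d)$ and $M[w]=M$ satisfies
\[
\mathsf J[w]\ge\varphi\big((N+d)\,(E[w]-E_*)\big)\,.
\]
\end{thm}

\begin{proof}
Take $g=|w|^{2q}/M$, and $P=|w|^{1-q}$ on $\{w\neq0\}$. Then
$P\,g=|w|^{q+1}/M$ is integrable, and so is its gradient
$(q+1)\,|w|^q\,\nabla|w|/M$, by the Cauchy-Schwarz inequality. Hence $(g,P)$
is a pair with $\xi=(q+1)\,|w|^{-q}\,\nabla|w|$. Since $P^d\,g=P^{N+d}/M$,
Inequality~\eqref{Iso} reads
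\begin{equation}\label{GN}
\frac1M\left(\frac{E[w]}M\right)^{N+d}\le\mathsf C_{d,N}
\left(\frac{(q+1)^2}{d\,M}\ird{|\nabla w|^2}\right)^{d/2}.
\end{equation}
The function $w_*$ yields a Barenblatt pair, for which~\eqref{GN} is an
equality. Dividing~\eqref{GN} by this equality, we get
\[
A[w]\ge A_*\,\big(E[w]/E_*\big)^\gamma\,.
\]
With $s=(N+d)\,(E[w]-E_*)$ we have $E[w]/E_*=1+s/(\gamma\,A_*)$, and it
remains to subtract $A_*+s$ from both sides.
\end{proof}

\subsection{Comparison with the original statements}

Theorem~\ref{Thm:Main} contains \cite[Theorems~6 and~7]{DT}, with the same
functional $\mathsf J$ and the same function $\varphi$. Indeed~\eqref{GN} is
the Gagliardo-Nirenberg inequality, and we have shown that $w_*$ is optimal.
The constants of \cite{DT} can therefore be evaluated on $w_*$. Let
$\beta=|N+d|$ and $B=\beta\,E$. By~\eqref{Virial},
$B_*:=\beta\,E_*=|\gamma|\,A_*$.

If $q>1$, their parameters are given by
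\[
1-\frac1\zeta=\gamma\,,\quad C=A_*^\zeta\,B_*^{1-\zeta}\,,\quad
\kappa=\zeta^{-\zeta}\,(1-\zeta)^{\zeta-1}\,.
\]
Thus $\kappa\,C=A_*+B_*$ and $C^{1/\zeta}=A_*\,B_*^{-\gamma}$, so that
\[
\mathsf J=A+B-\kappa\,C\,,\qquad
\varphi(s)=C^{1/\zeta}\left[(B_*-s)^\gamma-B_*^\gamma\right]-s\,,
\]
and the theorem states that $\mathsf J\ge\varphi(B_*-B)$.

If $q<1$, their parameters are given by
\[
1+\frac1\eta=\gamma\,,\quad C=A_*^{-\eta}\,B_*^{1+\eta}\,,\quad
\kappa=\eta^\eta\,(1+\eta)^{-1-\eta}\,.
\]
Thus $\kappa\,C=B_*-A_*$ and $C^{-1/\eta}=A_*\,B_*^{-\gamma}$, so that
\[
\mathsf J=A-B+\kappa\,C\,,\qquad
\varphi(s)=C^{-1/\eta}\left[(B_*+s)^\gamma-B_*^\gamma\right]-s\,,
\]
and the theorem states that $\mathsf J\ge\varphi(B-B_*)$. In this range, the
coefficient $q^2-1$ and the exponent $1/(q-1)$ of $w_*$ printed in \cite{DT}
have to be read as $1-q^2$ and $1/(1-q)$.

In \cite{DT}, $w_*$ is the profile with $c=1$. The condition $M[w]=M[w_*]$ is
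implicit in their two theorems, where it is needed to identify $B_*$, and
explicit in their Corollaries~9 and~12. It cannot be dropped: for $q>1$, a
profile with $c$ slightly larger than $1$ can be translated so as to have the
prescribed second moment, and it has zero deficit although $E\neq E_*$. On
the other hand, we did not need the condition on the second moment of their
Theorem~6.

\section{Consequences for the free energy}\label{Sec:Moment}

Let $v=|w|^{2q}$, $\mathfrak B=w_*^{2q}$ and $p=1+1/N$. If $v$ and
$\mathfrak B$ have the same mass and the same second moment, the \emph{free
energy} of the fast diffusion equation ($p<1$) or of the porous medium
equation ($p>1$) reduces to
\[
\mathcal F[v]=\frac1{p-1}\ird{(v^p-\mathfrak B^p)}=N\,(E[w]-E_*)\,.
\]
Theorem~\ref{Thm:Main} then takes the form of a stability estimate, as in
\cite[Section~5]{DT}.

\begin{cor}
Under the assumptions of Theorem~\ref{Thm:Main}, if
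$\ird{|x|^2\,v}=\ird{|x|^2\,\mathfrak B}$, then $\mathcal F[v]\ge0$ and
\[
\mathsf J[w]\ge\varphi\Big(\frac{N+d}N\,\mathcal F[v]\Big)\ge
\frac{(N+d)\,(2N+d)}{2\,d\,N^2\,E_*}\;\mathcal F[v]^2\,.
\]
\end{cor}

\begin{proof}
By convexity of $t\mapsto N\,t^p$,
\[
N\,(v^p-\mathfrak B^p)\ge(N+1)\,(c-\varepsilon\,|x|^2)_+\,(v-\mathfrak B)
\ge(N+1)\,(c-\varepsilon\,|x|^2)\,(v-\mathfrak B)\,.
\]
The last two expressions differ only if $N>0$ and $|x|^2>c$, and then
$\mathfrak B=0$. The right hand side has zero integral, so that
$\mathcal F[v]\ge0$. For $s\ge0$ in the domain of $\varphi$, we have
\[
\varphi''(s)=\frac{\gamma-1}{\gamma\,A_*}
\Big(1+\frac s{\gamma\,A_*}\Big)^{\gamma-2}\ge
\varphi''(0)=\frac{2N+d}{d\,(N+d)\,E_*}\,,
\]
whether $\gamma<0$ or $\gamma>2$. We conclude by Taylor's formula.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Bakry and Ledoux(2006)]{BL06}
D.~Bakry and M.~Ledoux, A logarithmic Sobolev form of the Li-Yau parabolic
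inequality, \emph{Rev. Mat. Iberoam.} 22 (2006), 683--702.

\bibitem[Bobkov and Ledoux(2008)]{BL08}
S.~G. Bobkov and M.~Ledoux, From Brunn-Minkowski to sharp Sobolev
inequalities, \emph{Ann. Mat. Pura Appl.} 187 (2008), 369--384.

\bibitem[Bolley et~al.(2017)]{BCFGG}
F.~Bolley, D.~Cordero-Erausquin, Y.~Fujita, I.~Gentil and A.~Guillin, New
sharp Gagliardo-Nirenberg-Sobolev inequalities and an improved
Borell-Brascamp-Lieb inequality, arXiv:1702.03090.

\bibitem[Borell(1975)]{Bo}
C.~Borell, Convex set functions in $d$-space, \emph{Period. Math. Hungar.} 6
(1975), 111--136.

\bibitem[Brascamp and Lieb(1976)]{BrL}
H.~J. Brascamp and E.~H. Lieb, On extensions of the Brunn-Minkowski and
Pr\'ekopa-Leindler theorems, including inequalities for log concave
functions, and with an application to the diffusion equation, \emph{J. Funct.
Anal.} 22 (1976), 366--389.

\bibitem[Carlen(1991)]{Ca}
E.~A. Carlen, Superadditivity of Fisher's information and logarithmic Sobolev
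inequalities, \emph{J. Funct. Anal.} 101 (1991), 194--211.

\bibitem[Carrillo and Toscani(2000)]{CT}
J.~A. Carrillo and G.~Toscani, Asymptotic $\mathrm L^1$-decay of solutions of
the porous medium equation to self-similarity, \emph{Indiana Univ. Math. J.}
49 (2000), 113--142.

\bibitem[Cordero-Erausquin et~al.(2004)]{CNV}
D.~Cordero-Erausquin, B.~Nazaret and C.~Villani, A mass-transportation
approach to sharp Sobolev and Gagliardo-Nirenberg inequalities, \emph{Adv.
Math.} 182 (2004), 307--332.

\bibitem[Del~Pino and Dolbeault(2002)]{DD}
M.~Del Pino and J.~Dolbeault, Best constants for Gagliardo-Nirenberg
inequalities and applications to nonlinear diffusions, \emph{J. Math. Pures
Appl.} 81 (2002), 847--875.

\bibitem[Dolbeault and Toscani(2014)]{DT}
J.~Dolbeault and G.~Toscani, Stability results for logarithmic Sobolev and
Gagliardo-Nirenberg inequalities, arXiv:1412.0475. Statements are numbered as
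in this preprint.

\bibitem[Gromov(1986)]{Gr}
M.~Gromov, Appendix~I in V.~D. Milman and G.~Schechtman, \emph{Asymptotic
theory of finite dimensional normed spaces}, Lecture Notes in Math. 1200,
Springer, 1986.

\bibitem[Gross(1975)]{Gross}
L.~Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975),
1061--1083.

\bibitem[Knothe(1957)]{Kn}
H.~Knothe, Contributions to the theory of convex bodies, \emph{Michigan Math.
J.} 4 (1957), 39--52.

\bibitem[Lutwak et~al.(2005)]{LYZ}
E.~Lutwak, D.~Yang and G.~Zhang, Cram\'er-Rao and moment-entropy inequalities
for R\'enyi entropy and generalized Fisher information, \emph{IEEE Trans.
Inform. Theory} 51 (2005), 473--478.

\bibitem[Savar\'e and Toscani(2014)]{ST}
G.~Savar\'e and G.~Toscani, The concavity of R\'enyi entropy power,
\emph{IEEE Trans. Inform. Theory} 60 (2014), 2687--2693.

\end{thebibliography}
\end{document}
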